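\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\Sh{\mathcal{S}}
\def\ii{\mathbf{i}}

\begin{document}

\title[Circle packings on arbitrary triangulations]{The convergence and rigidity of inversive distance circle packings on arbitrary triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers and Stephenson \cite{BS} conjectured that maps between circle packings with the same triangulation and the same inversive distances approximate conformal maps. We prove that every sequence of such maps between approximations of two marked Jordan domains, with mesh tending to zero, converges uniformly to the Riemann mapping, provided that the disks are disjoint and the inversive distances stay in a compact subset of $(1,+\infty)$. No Delaunay condition, angle bound or degree bound is needed. We also prove the corresponding rigidity theorem in the plane under a linear growth condition. Convergence fails if either disjointness or the upper bound on the inversive distances is dropped, and for overlapping disks we find the threshold at which it fails.
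\end{abstract}

\maketitle

\section{Introduction}

Rodin-Sullivan \cite{RS} proved Thurston's conjecture that hexagonal circle packings approximate the Riemann mapping. The hexagonal combinatorics later turned out to be irrelevant. Schramm \cite{Sch} proved the rigidity of packings of the plane, and He-Schramm \cite{HS} proved convergence, for arbitrary triangulations. Bowers-Stephenson \cite{BS} allowed adjacent circles to lie at prescribed inversive distances, and conjectured that convergence and rigidity persist.

The difficulty is that the maximum principle fails for separated circles unless the triangulation is weighted Delaunay. Moreover, triangles can degenerate while the radii remain comparable. Earlier results avoid these phenomena. Luo-Xu-Zhang \cite{LXZ} proved rigidity for weighted Delaunay hexagonal packings. Chen-Luo-Xu \cite{CLX} constructed, for each Jordan domain, a particular sequence of weighted Delaunay hexagonal packings for which the maps exist and converge. Glickenstein-Sidbury \cite{GS} proved convergence for general discrete conformal structures, assuming uniformly non-degenerate triangles and a local rigidity property. In this paper, we prove convergence and rigidity theorems for arbitrary triangulations, and we show that the convergence conjecture is false in its unrestricted form.

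\subsection{Definitions}
Let $\T$ be an oriented simplicial triangulation of a closed disk or of the plane.

\begin{definition}
An inversive distance circle packing $P$ on $\T$, or a packing for short, consists of an orientation-preserving embedding of $\T$ in $\C$, whose faces are non-degenerate Euclidean triangles, and a closed disk $D_i$ of radius $r_i>0$ centered at each vertex $z_i$. The inversive distance of an edge $ij$ of length $l_{ij}$ is
$$I_{ij}=\frac{l_{ij}^2-r_i^2-r_j^2}{2r_ir_j}.$$
We call $P$ a $\Lambda$-packing if $1+\Lambda^{-1}\le I_{ij}\le\Lambda$ on all edges. We call $P$ disjoint if its disks are pairwise disjoint.
\end{definition}

The \emph{carrier} $|P|$ is the union of the faces, and the \emph{mesh} is the supremum of the edge lengths. Two packings $P,P'$ on the same $\T$ are \emph{conformally equivalent} if they have the same inversive distances. The \emph{discrete conformal map} $|P|\to|P'|$ is then the piecewise linear homeomorphism sending $z_i$ to $z_i'$. Primes always refer to $P'$.

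A \emph{marked Jordan domain} is a Jordan domain $\Omega\subset\C$ with three distinct boundary points in positive order. Finite packings $P_n$ with three marked boundary vertices \emph{approximate} $\Omega$ if the marked points converge to those of $\Omega$ and the curves $\partial|P_n|$, suitably parametrized, converge uniformly to $\partial\Omega$. Maps $f_n$ on $|P_n|$ \emph{converge uniformly} to $f$ on $\overline\Omega$ if $f_n(w_n)\to f(w)$ whenever $w_n\in|P_n|$ and $w_n\to w$.

\subsection{The main theorems}

\begin{theorem}\label{conv}
Let $P_n,P_n'$ be conformally equivalent disjoint $\Lambda$-packings, with the same marked vertices, which approximate marked Jordan domains $\Omega,\Omega'$. Suppose that the mesh of $P_n$ tends to zero. Then the discrete conformal maps $f_n:|P_n|\to|P_n'|$ converge uniformly to the Riemann mapping $\overline\Omega\to\overline{\Omega'}$ which respects the marked points.
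\end{theorem}

The degrees, the ratios of adjacent radii and the conformal factors $r_i'/r_i$ may all be unbounded. The angles may tend to $0$ and $\pi$, and edges may cross other disks. The sequences of \cite{CLX} are a special case.

\begin{theorem}\label{rigid}
Let $P,P'$ be conformally equivalent disjoint $\Lambda$-packings with carrier $\C$. Suppose that $\operatorname{diam}T/(1+\operatorname{dist}(0,T))$ is bounded over the faces $T$ of both packings. Then $P$ and $P'$ differ by a similarity.
\end{theorem}

The growth condition holds, for example, if the radii are bounded. Our last theorem describes what happens when non-adjacent disks may overlap, or when the inversive distances are unbounded.

\begin{theorem}\label{sharp}
Consider conformally equivalent packings $P_n,P_n'$ of uniformly bounded degree, with meshes tending to zero, which approximate marked Jordan domains.
\begin{enumerate}
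\item[(a)] If they are $\Lambda$-packings and $\sum_i(r_i^3+r_i'^3)\to0$, then every homeomorphism which is a uniform limit of the maps $f_n$ is conformal.
\item[(b)] There are such $\Lambda$-packings, with $\sum_i(r_i^3+r_i'^3)$ bounded, for which $f_n$ converges uniformly to a nowhere conformal diffeomorphism.
\item[(c)] The same diffeomorphism is the limit for a sequence of disjoint packings whose inversive distances tend to $+\infty$.
\end{enumerate}
\end{theorem}

Thus, at mesh $\varepsilon$, the limit is conformal if there are $o(\varepsilon^{-3})$ circles, and it need not be if there are $O(\varepsilon^{-3})$ circles.

These theorems concern a fixed triangulation, as in \cite{BS}. They do not assert that $P_n'$ exists for a given $P_n$, which is false in general \cite{CLX}. Nor do we treat inversive distances tending to $1$. Bobenko-Lutz \cite{BL} obtain existence for a different equivalence relation, in which the triangulation changes so as to stay weighted Delaunay. For vertex scaling, convergence on equilateral approximations is proved in \cite{LSW,LL}. For linear problems with positive conductances, convergence on arbitrary meshes is proved in \cite{GJN}.

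Our substitute for the maximum principle is an inequality for a single triangle, Proposition \ref{mono}. Put $u_i=\log(r_i'/r_i)$. The variational principle of Guo, Luo and Xu \cite{Guo,Luo,Xu1,Xu2} gives $\sum_i(\theta_i-\theta_i')u_i\ge0$ for the angles $\theta_i,\theta_i'$ of two corresponding faces. We show that this remains true, quantitatively, when $u_i$ is replaced by $e^{\delta u_i}$ for a small $\delta>0$. This permits exponential test functions, in the spirit of Moser \cite{Mo}. The length-area arguments that we use for compactness come from \cite{RS,HS}.

\subsection{Organization}
Section \ref{sec2} describes the shapes of faces and the geometry of disjoint packings. Section \ref{sec3} contains the energy estimate. Theorems \ref{conv}, \ref{rigid} and \ref{sharp} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Preliminaries on faces and disks}\label{sec2}

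All packings are $\Lambda$-packings until Subsection \ref{examples}. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. In Sections \ref{sec2} and \ref{sec3}, the positive constants $c,C$ depend only on $\Lambda$. The imaginary unit is $\ii$.

\subsection{The shape of a face}
Let $T$ be a face with vertices $1,2,3$ and angles $\theta_1,\theta_2,\theta_3$. Let $I_k$ be the inversive distance of the edge opposite to $k$. Put
$$r_T=(r_1^{-1}+r_2^{-1}+r_3^{-1})^{-1},\qquad \kappa_i=r_T/r_i,$$
so that $\sum\kappa_i=1$. For $\{i,j,k\}=\{1,2,3\}$, put $\gamma_k=I_k+I_iI_j$ and
$$m_k=\sqrt{\kappa_i^2+\kappa_j^2+2I_k\kappa_i\kappa_j},\qquad
Q=\sum_k\big((1-I_k^2)\kappa_k^2+2\gamma_k\kappa_i\kappa_j\big),\qquad y=\sqrt Q.$$
Heron's formula and the cosine law give
\begin{gather}
l_{ij}=\frac{r_Tm_k}{\kappa_i\kappa_j},\qquad \operatorname{Area}(T)=\frac{r_T^2\,y}{2\kappa_1\kappa_2\kappa_3},\label{length}\\
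m_jm_ke^{\ii\theta_i}=\kappa_j\kappa_k+I_k\kappa_i\kappa_k+I_j\kappa_i\kappa_j-I_i\kappa_i^2+\ii\kappa_iy.\label{angle}
\end{gather}
We regard $\theta=(\theta_1,\theta_2,\theta_3)$ as a function of $\kappa$ which is homogeneous of degree $0$.

\begin{lemma}[\cite{Guo,Luo,Xu1,Xu2}]\label{known}
Fix $I_1,I_2,I_3>1$, and put $\Delta=\sum I_k^2+2I_1I_2I_3-1$. The triangle inequalities hold exactly where $Q>0$. The rest of $\R^3_{>0}$ is the disjoint union of the three sets
$$\kappa_k\ge W_k(\kappa_i,\kappa_j):=\frac{\gamma_j\kappa_i+\gamma_i\kappa_j+\sqrt\Delta\,m_k}{I_k^2-1}.$$
Extend $\theta$ to the $k$-th set by $\theta_k=\pi$, $\theta_i=\theta_j=0$. Then $\theta$ is the gradient of a convex $C^1$ function of $\log\kappa\in\R^3$. Where $Q>0$, the Hessian of this function is positive definite modulo $(1,1,1)$.
\end{lemma}

The \emph{shape} of $T$ is the point $p_T=(I,\kappa,y)$ of the compact set
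$$\Sh=\Big\{(I,\kappa,y): I\in[1+\Lambda^{-1},\Lambda]^3,\ \kappa_i\ge0,\ \sum\kappa_i=1,\ y\ge0,\ y^2=Q\Big\}.$$
For fixed $I$, the part $y=0$ consists of three \emph{degenerate arcs} $\kappa_k=W_k$. A point with $\kappa_i=0$ is a limit of faces in which $D_i$ is much larger than the other two disks.

\begin{lemma}\label{shape}
\begin{enumerate}
\item[(a)] On $\Sh$, at least two of the $\kappa_i$ are $\gtrsim1$, and $m_k\asymp1$.
\item[(b)] The functions $\theta_i$ and $g_i=\theta_i/\kappa_i$ extend smoothly in $(I,\kappa,y)$ to a neighborhood of $\Sh$. In particular, $\theta_i\lesssim\kappa_i$. Also $\sin\theta_i\asymp\kappa_iy$. The extended angles are uniformly $\frac12$-H\"older in the normalized $\kappa$, and hence in $\log\kappa$.
\item[(c)] Each function $\kappa_i/(\kappa_i+\kappa_j)$ is injective on each degenerate arc.
\item[(d)] Let $r_1\ge r_2\ge r_3$. Then $r_2\asymp r_3\asymp r_T$, the distances between the three disks are $\lesssim r_T$, and $T\subset D_1\cup B(z_3,Cr_T)$. Moreover, $T$ lies in a strip of width $\lesssim yr_T$.
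\end{enumerate}
\end{lemma}

\begin{proof}
At the corners of the simplex, $Q=1-I_k^2\le-c$. This gives (a). Part (b) follows from \eqref{angle}, since $\theta_i=0$ when $\kappa_i=0$. Part (c) holds because $W_k$ is homogeneous of degree $1$ and strictly increasing in both variables.

For (d), note that $l_{ij}-r_i-r_j\le\Lambda\min(r_i,r_j)$. So the side $23$ has length $\lesssim r_T$ and lies within distance $r_1+Cr_T$ of $z_1$. This gives the inclusion. The width is obtained from \eqref{length}.
\end{proof}

\subsection{A counting lemma}
For unbounded degrees, the following lemma replaces the ring lemma.

\begin{lemma}\label{count}
At every vertex $i$ of a disjoint packing,
$$\sum_{T\ni i}y_Tr_T\lesssim r_i,\qquad \sum_{T\ni i}r_T^{3/2}\lesssim r_i^{3/2}.$$
In particular, $\sum_Tr_T^2\lesssim\sum_ir_i^2$.
\end{lemma}

\begin{proof}
The first bound holds because $y_Tr_T\asymp r_i\sin\theta_i$ and the angles at $i$ add up to at most $2\pi$. Next, let $\rho\le r_i$. A face at $i$ with $\rho/2<r_T\le\rho$ has a vertex $j\ne i$ with $r_j\asymp\rho$ and $\operatorname{dist}(D_i,D_j)\lesssim\rho$. These disks $D_j$ are disjoint and lie in an annulus of area $\lesssim\rho r_i$. So there are $\lesssim r_i/\rho$ such faces. Now sum over $\rho=2^{-k}r_i$.
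\end{proof}

\subsection{Cells}\label{cells}
Let $z$ be a point of a face, with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$. We put $z$ in the \emph{cell} of each vertex $i$ for which $\lambda_ir_i$ is maximal. Then
$$|z-z_i|\lesssim\sum_j\lambda_j(r_i+r_j)\le4r_i.$$
So the cells are closed polygonal sets of diameter $\lesssim r_i$ which cover the carrier. Two distinct cells meet only if their vertices are adjacent.

If $P'$ is conformally equivalent to $P$, the rule $\lambda_i'\propto\lambda_ir_i/r_i'$ defines a homeomorphism $\hat f:|P|\to|P'|$. It maps vertices, faces and cells to the corresponding vertices, faces and cells.

\section{An energy estimate for inversive distance circle packings}\label{sec3}

Let $P,P'$ be conformally equivalent. For a face $T$, put
$$a_i=\theta_i-\theta_i',\qquad u_T=\log\frac{r_T'}{r_T},\qquad t_i=\log\frac{\kappa_i}{\kappa_i'}=u_i-u_T.$$
Both packings have angle sum $2\pi$ at each interior vertex. Hence
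\begin{equation}\label{flat}
\sum_T\sum_{i\in T}a_iv_i=0
\end{equation}
for every function $v$ supported on finitely many interior vertices.

Put $H_i=(\sqrt{\kappa_i}-\sqrt{\kappa_i'})^2$, and define the \emph{energy} of $T$ by
$$\E_T=Yd^2,\qquad\text{where}\quad Y=y+y'+|a|,\quad d^2=|a|^2+H_1+H_2+H_3.$$
It is symmetric in $P$ and $P'$. Since $y\asymp\max_i\sin\theta_i$, we have
\begin{equation}\label{Y}
Y\asymp\min(y,y')+|a|,\qquad |a|^3\le\E_T\lesssim1.
\end{equation}

\subsection{Variations of angles}

\begin{lemma}\label{var}
\begin{enumerate}
\item[(a)] $-CY\kappa_i'\le a_i\le CY\kappa_i$.
\item[(b)] Suppose that $r_1$ is the largest radius of $T$, and put $\mu=(l_{23}/l_{13})\cos\theta_3$. Then $|\mu|\lesssim\kappa_1$ and
$$|a_1+\mu a_2|\lesssim YX,\qquad\text{where}\quad X=\sqrt{\kappa_1}\,d+d^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta_i\le\pi/2$, then $a_i\le\theta_i\lesssim\kappa_iy$. Otherwise $\kappa_i\gtrsim1$, and $a_i\le Y$. The lower bound in (a) is symmetric.

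For (b), put $\nu=l_{23}/l_{13}=\kappa_1m_1/(\kappa_2m_2)\lesssim\kappa_1$. If $\kappa_2'<\kappa_2/2$, then $d\gtrsim1$ and the claim is trivial. Otherwise $|\nu-\nu'|\lesssim|\kappa_1-\kappa_1'|+\kappa_1d\lesssim X$. Subtracting the sine laws $\sin\theta_1=\nu\sin\theta_2$ and $\sin\theta_1'=\nu'\sin\theta_2'$ gives
$$a_1\cos\theta_1=\nu a_2\cos\theta_2+O(a_1^2+\kappa_1a_2^2+YX).$$
By (a) and $\kappa_1'\lesssim\kappa_1+d^2$, the error is $O(YX)$. Multiply by $\cos\theta_1$, and use
$$\cos^2\theta_1=1+O(\kappa_1y),\qquad \cos\theta_1\cos\theta_2=-\cos\theta_3+O(\kappa_1y).\qedhere$$
\end{proof}

\subsection{A monotonicity inequality for one triangle}

\begin{proposition}\label{mono}
There are $\delta_0,c_0>0$ with the following property. If $F\in C^{1,1}_{\mathrm{loc}}(\R)$ satisfies $F'(0)=1$ and $|F''|\le\delta_0F'$, then
$$\sum_{i\in T}a_iF(t_i)\ge c_0\E_T.$$
\end{proposition}

\begin{proof}
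Otherwise there is a sequence of pairs of faces with $\E_T>0$, and of functions with $|F''|\le\delta F'$ and $\delta\to0$, such that $\sum a_iF(t_i)\le o(\E_T)$. We omit the index of the sequence and pass to subsequences freely. In particular, both shapes converge in $\Sh$.

We may multiply $\kappa$ and $\kappa'$ by factors $\asymp1$. This subtracts a bounded number $\tau$ from all $t_i$. Since $\sum a_i=0$, we may replace $F(t_i)$ by $f_i=(F(t_i)-F(\tau))/F'(\tau)$. From now on, $t_i$, $g_i$ and $H_i$ refer to the rescaled vectors. We will only rescale so that a coordinate which is $\gtrsim1$ in both vectors becomes $1$, and this changes $\sum H_i$ by a factor $\asymp1$. We have
\begin{equation}\label{f}
\frac{1-e^{-\delta t_i}}\delta\le f_i\le\frac{e^{\delta t_i}-1}\delta,\qquad |f_i-t_i|\le\delta t_i^2e^{\delta|t_i|}.
\end{equation}
It suffices to show that $L=\sum a_if_i$ is at least a fixed positive multiple of $\E_T$ along a subsequence.

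Put $\alpha_i=\kappa_if_i-(\kappa_i-\kappa_i')$ and $\alpha_i'=(\kappa_i-\kappa_i')-\kappa_i'f_i$. Then
\begin{equation}\label{split}
a_if_i=g_i\alpha_i+g_i'\alpha_i'+(g_i-g_i')(\kappa_i-\kappa_i'),\qquad \alpha_i,\alpha_i'\ge H_i.
\end{equation}
The last two inequalities are the first two inequalities of \eqref{f} with $\delta$ increased to $1/2$.

\textbf{Case 1}: the limits of $\theta$ and $\theta'$ are different. For a small fixed $\sigma>0$, let $a^\sigma,t^\sigma$ be the quantities $a,t$ formed from the vectors $(\kappa_i+\sigma)$ and $(\kappa_i'+\sigma)$, using the extended angles. A convex function $\Psi$ on $\R^3$ with $\frac12$-H\"older gradient satisfies
$$(\nabla\Psi(\xi)-\nabla\Psi(\xi'))\cdot(\xi-\xi')\ge c|\nabla\Psi(\xi)-\nabla\Psi(\xi')|^3.$$
So $a^\sigma\cdot t^\sigma\gtrsim|a^\sigma|^3$. Also $|a^\sigma-a|\lesssim\sqrt\sigma$ and $|t_i^\sigma|\le\log(2/\sigma)$. Hence $a\cdot t^\sigma\ge c_1$, where $c_1>0$ is independent of the small number $\sigma$.

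Suppose $t_i\ge0$, so that $0\le t_i^\sigma\le t_i$. By \eqref{f}, $f_i-t_i^\sigma\ge-o(1)$ and
$$\kappa_i'(f_i-t_i^\sigma)\le e^{-t_i}|f_i-t_i|+\kappa_i'\log(1+\sigma/\kappa_i')\le o(1)+\sigma.$$
Since $-C\kappa_i'\le a_i\le\pi$, we get $a_i(f_i-t_i^\sigma)\ge-C\sigma-o(1)$. The case $t_i\le0$ is symmetric. Thus $L\ge c_1-C\sigma-o(1)$, which suffices.

\textbf{Case 2}: the limits of $\theta$ and $\theta'$ agree, and no limiting angle is $\pi$. Then $y$ and $y'$ have positive limits. If all limiting angles are positive, the two limiting shapes agree by Lemma \ref{known}. Then $t\to0$ and $f=t+o(|t|)$, and the claim follows from the positivity of the Hessian.

Otherwise we may assume $\kappa_1,\kappa_1'\to0$. Rescale so that $\kappa_3=\kappa_3'=1$. At $\kappa_1=0$, formula \eqref{angle} gives $\cos\theta_2=(I_3-I_2\kappa_2)/m_1$, whose derivative in $\kappa_2$ is
$$-\frac{I_2(1+I_1\kappa_2)+I_3(\kappa_2+I_1)}{m_1^3}<0.$$
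So the limiting shapes again agree, and $\partial\theta_2/\partial\kappa_2>0$ there. Put $e_i=|\kappa_i-\kappa_i'|$. Use \eqref{split} for $i=1$ and Taylor's formula for $i=2$. With positive constants $c_2,C_2$ depending on the limit,
$$L\ge c_2(H_1+e_2^2)-C_2e_1(e_1+e_2),\qquad \E_T\le C_2(H_1+e_2^2).$$
Since $e_1^2=o(H_1)$, the claim follows.

\textbf{Case 3}: both limits lie on the same degenerate arc, say $\theta_2=\pi$. Rescale so that $\kappa_2=\kappa_2'=1$. Then $f_2=0$. Write
$$x=(\kappa_1,\kappa_3),\quad g=(g_1,g_3),\quad \alpha=(\alpha_1,\alpha_3),\quad H=H_1+H_3.$$
Note that $|x-x'|^2\lesssim H$. Put $W=W_2(x)$, $m=m_2(x)$ and $w=\sqrt{W-1}$. Then $w,w'\to0$.

Near the arc, $Q$ is $W-1$ times a smooth positive function. By \eqref{angle}, $g=wG(x)$, where $G$ is smooth and has positive components. The form $g\cdot dx=\sum\theta_i\,d\log\kappa_i$ is closed by Lemma \ref{known}. This says that $\nabla W\times G=-2w^2\operatorname{curl}G$. Therefore
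\begin{equation}\label{g}
g=w\lambda\nabla W+w^3\widetilde G,
\end{equation}
where $\lambda$ and $\widetilde G$ are smooth functions of $x$, and $\lambda\gtrsim1$.

\textbf{Claim}: $\nabla W\cdot(\alpha+x-x')\ge w^2-w'^2+c|\alpha|$.

The function $W$ is a linear function with coefficients $\gtrsim1$ plus a bounded positive multiple of $m$. Also $\nabla W\cdot x=W$. So it suffices to prove
\begin{equation}\label{Z}
Z:=\nabla m(x)\cdot x'-m(x')\le\nabla m(x)\cdot\alpha+o(|\alpha|).
\end{equation}
The components of $\nabla m$ are $\asymp1$. Since $\log m$ is a convex function of $\log x$, we have $m(x')\ge m(x)-\sum\kappa_it_i\,\partial_im(x)$. Equivalently,
$$Z\le\nabla m(x)\cdot\alpha^0,\qquad\text{where}\quad\alpha_i^0=\kappa_it_i-(\kappa_i-\kappa_i').$$
Note that $\alpha_i-\alpha_i^0=\kappa_i(f_i-t_i)$. There are three possibilities.

If $x,x'$ tend to the same interior point of the arc, then $t\to0$ and $\alpha-\alpha^0=o(H)$.

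If they tend to the same endpoint, say with $\kappa_1,\kappa_1'\to0$, we use that $Z$ vanishes to second order when $x'$ is parallel to $x$. This gives $Z\lesssim(\kappa_1\kappa_3'-\kappa_3\kappa_1')^2=o(H)$.

If their limits differ, then $H$ has a positive limit, $Z$ is bounded, and for no $i$ do both $\kappa_i$ and $\kappa_i'$ tend to zero. If some $\kappa_i'\to0$, then $f_i\to+\infty$ and $\alpha_i\to+\infty$. If not, then $\alpha-\alpha^0\to0$ by \eqref{f}.

In each case \eqref{Z} holds, and the claim is proved.

Insert \eqref{g} into \eqref{split}, and use the claim together with its counterpart with $P,P'$ exchanged. Put $\bar w=w+w'$. We obtain
\begin{align*}
L&\ge(w\lambda-w'\lambda')(w^2-w'^2)+c(w|\alpha|+w'|\alpha'|)+(w^3\widetilde G-w'^3\widetilde G')\cdot(x-x')\\
&\ge c\bar w\big((w-w')^2+H\big)-C\bar w^2|w-w'||x-x'|-C\bar w^3|x-x'|^2.
\end{align*}
As $\bar w\to0$, the last two terms are absorbed by the first. Finally, $|a|\lesssim|w-w'|+\bar w|x-x'|$ and $Y\asymp\bar w$. So $\E_T\lesssim\bar w((w-w')^2+H)\lesssim L$.
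\end{proof}

\subsection{A Caccioppoli inequality}
In this subsection, the vertices of a face $T$ are labeled so that $r_1\ge r_2\ge r_3$. We put $s=r_Tr_1$, and $\chi_T=\chi(z_3)$ for a function $\chi$ on $\C$.

\begin{proposition}\label{cacc}
There is $\delta=\delta(\Lambda)\in(0,1/2)$ with the following property. Let $\chi:\C\to[0,1]$ be smooth, and put $v_i=e^{\delta u_i}\chi(z_i)^3$. Let $T$ be a face with $r_1\le1$ on which $|\nabla\chi|,|\nabla^2\chi|\le\varepsilon\le1$. Then
$$\sum_{i\in T}a_iv_i\ge c\,e^{\delta u_T}\chi_T^3\,\E_T-C\varepsilon^{3/2}B_T,$$
where
$$B_T=e^{\delta u_T}\big(\min(y,y')s+s^{3/2}\big)+|a_1|e^{\delta u_1}r_1^3.$$
\end{proposition}

\begin{proof}
Put $\varphi_i=\chi(z_i)^3$ and $\E=\E_T$. Write $e^{\delta t}=F(t)+R(t)$, where $F(t)=e^{\delta t}$ for $t\le0$ and $F(t)=2-e^{-\delta t}$ for $t\ge0$. Then $e^{-\delta u_T}\sum a_iv_i$ equals
\begin{equation}\label{three}
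\varphi_3\sum_ia_iF(t_i)+\sum_{i=1,2}a_iF(t_i)(\varphi_i-\varphi_3)+\sum_ia_iR(t_i)\varphi_i.
\end{equation}
For $\delta\le\delta_0$, the first term is at least $c_0\delta\varphi_3\E$ by Proposition \ref{mono}.

We have $0\le R(t)\le4\delta^2(e^{t/2}-1)^2$, so $\kappa_i'R(t_i)\le4\delta^2H_i$. By Lemma \ref{var}(a), $a_iR(t_i)\ge-C\delta^2\E$. Also $\varphi_2\le4\varphi_3+C(\varepsilon s)^{3/2}$. Consider the terms $i=2,3$ of the last sum in \eqref{three}, together with the term $i=1$ if $\varphi_1\le8\varphi_3$. We fix $\delta$ so small that these terms add up to at least $-\frac12c_0\delta\varphi_3\E-C(\varepsilon s)^{3/2}$.

For every $\eta>0$, Young's inequality and \eqref{Y} give
\begin{equation}\label{young}
|a|\chi_T\,\varepsilon s\le\eta\varphi_3\E+C_\eta(\varepsilon s)^{3/2}.
\end{equation}
Let $N$ be a large constant, to be fixed in the first case below.

\textbf{Case 1}: $\chi_T>N\varepsilon r_1$. Then $\chi\le2\chi_T$ on $T$, so only the middle sum in \eqref{three} remains. With $\mu$ as in Lemma \ref{var}, put $b=\varphi_1-\varphi_3$ and $S=\varphi_2-\varphi_3-\mu b$. The vector $z_2-z_3-\mu(z_1-z_3)$ has length $l_{23}\sin\theta_3\lesssim yr_T$, and $|\mu|\lesssim r_T/r_1$. Taylor's formula gives
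$$|b|\lesssim\varepsilon r_1\chi_T^2\le\varphi_3/N,\qquad |S|\lesssim\varepsilon\chi_T^2\,yr_T+\varepsilon\chi_Ts.$$
The middle sum equals
$$a_2F(t_2)S+\big(a_1F(t_1)+\mu a_2F(t_2)\big)b.$$
We have $|F(t_i)-1|\lesssim|\kappa_i-\kappa_i'|/(\kappa_i+\kappa_i')$, so $|a_i(F(t_i)-1)|\lesssim Y|\kappa_i-\kappa_i'|$. By Lemma \ref{var}(b), the coefficient of $b$ is therefore $O(YX)$. Since $\sqrt{\kappa_1}\,r_1=\sqrt s\ge r_T$, the absolute value of the middle sum is
$$\lesssim|a|\chi_T\,\varepsilon s+Yd\,\varepsilon\sqrt s\,\chi_T^2+\varphi_3\E/N.$$
The second term here is at most $\eta\varphi_3\E+C_\eta\varepsilon^2\chi_TYs$. By \eqref{Y},
$$\varepsilon^2\chi_TYs\lesssim\varepsilon^2\min(y,y')s+|a|\chi_T\,\varepsilon s.$$
Fix $N$ large and $\eta$ small, and then apply \eqref{young} with a still smaller $\eta$. This proves the inequality.

\textbf{Case 2}: $\chi_T\le N\varepsilon r_1$. Then $\varphi_1,\varphi_3\lesssim(\varepsilon r_1)^3$. So the terms with $i=1$ in the last two sums of \eqref{three} are $O(|a_1|e^{\delta t_1}\varepsilon^3r_1^3)$. The remaining term is bounded by
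$$2|a||\varphi_2-\varphi_3|\lesssim|a|\varepsilon r_T\big(\chi_T^2+\varepsilon^2r_T^2\big)\lesssim|a|\chi_T\,\varepsilon s+(\varepsilon s)^{3/2},$$
and \eqref{young} applies again.
\end{proof}

\begin{lemma}\label{sumB}
Let $P,P'$ be disjoint, and let $i$ be a vertex with $r_i,r_i'\le1$. The sum of $B_T$ over the faces in which $i$ has the label $1$ is $\lesssim r_i^2+r_i'^2$.
\end{lemma}

\begin{proof}
Since $e^{\delta u_T}=(r_T'/r_T)^\delta$ and $e^{\delta u_i}=(r_i'/r_i)^\delta$,
$$B_T\le r_i(yr_T+y'r_T')+r_i^{3/2}\big(r_T^{3/2}+r_T'^{3/2}\big)+(\theta_i+\theta_i')r_i^2(r_i+r_i').$$
Apply Lemma \ref{count} to both packings.
\end{proof}

\section{The convergence of disjoint packings}\label{sec4}

\subsection{Nearly degenerate faces}
The energy vanishes on any two shapes in the same degenerate arc. So it does not control the change of shape of a nearly degenerate face. We recover this control from nearby faces.

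Let $P$ be disjoint and $K>1$. Write $\frac12D_j$ for the open disk $B(z_j,r_j/2)$. Call a vertex $j$ \emph{$K$-deep} if $\frac12D_j$ meets a face $T\not\ni j$ with $r_T\ge Kr_j$.

\begin{lemma}\label{deep}
$\sum_{j\ K\text{-deep}}r_j^2\lesssim K^{-1}\sum_ir_i^2$.
\end{lemma}

\begin{proof}
Let $j$ and $T$ be as in the definition. An edge of $T$ meets $\frac12D_j$, and it does so outside the largest disk of $T$. By Lemma \ref{shape}(d), $D_j$ lies within distance $2r_T/K$ of one of three fixed segments of length $\lesssim r_T$. So the disks arising from $T$ have total area $\lesssim r_T^2/K$. Sum over $T$ using Lemma \ref{count}.
\end{proof}

We measure the distance between faces by the number of steps across edges.

\begin{lemma}\label{pin}
For $\eta>0$ and $K>1$, there are $N,e_0>0$, depending only on $\eta,K,\Lambda$, with the following property. Let $T$ be a face of a disjoint packing $P$ whose three disks lie in $|P|$, and suppose that $|p_T-p_T'|>\eta$. Then either $T$ has an obtuse angle at a $K$-deep vertex, or some face within $N$ steps of $T$ has energy at least $e_0$.
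\end{lemma}

\begin{proof}
Suppose that the first alternative fails. We first find a face with $y\ge c(K)>0$ within $N=N(K)$ steps of $T$.

We may assume that $y_T$ is smaller than a suitable constant. Then $T$ has an obtuse angle at a vertex $j$, we have $r_j\asymp r_T$, and the opposite edge passes within $r_j/4$ of $z_j$. The endpoints of this edge lie outside $D_j$. Let $U$ be the part of $\frac12D_j$ beyond this edge. It is convex and has area $\gtrsim r_j^2$.

Let $\widetilde T$ be a face meeting $U$. It does not have $j$ as a vertex, since otherwise it would cross that edge. So its disks avoid $D_j$, and Lemma \ref{shape}(d) gives $r_{\widetilde T}\gtrsim r_j$. Since $j$ is not $K$-deep, $r_{\widetilde T}<Kr_j$. Thus the smallest disk of $\widetilde T$ has radius $\gtrsim r_j$ and lies within $CKr_j$ of $z_j$. By disjointness and Lemma \ref{count}, there are at most $N(K)$ such faces. Each covers an area $\lesssim y_{\widetilde T}Kr_j^2$ of $U$. So one of them has $y\ge c(K)$, and it is joined to $T$ through faces meeting $U$.

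If no $e_0$ works, we obtain a sequence of chains of adjacent faces $T_0,\dots,T_k=T$, with $k\le N$ fixed, such that $y_{T_0}\ge c(K)$ and all energies tend to zero. Pass to limits of the shapes. The two limiting shapes of each $T_l$ have energy zero, so they are equal or lie on the same degenerate arc. For $T_0$ they are equal. If they are equal for $T_{l-1}$, then $r_i/(r_i+r_j)$ and $r_i'/(r_i'+r_j')$ have the same limit on the edge $ij$ shared with $T_l$. By Lemma \ref{shape}(c), they are then equal for $T_l$. This contradicts $|p_T-p_T'|>\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
Constants may now depend on the domains and on a chosen compact set, but not on $n$. By disjointness, $\sum_i(r_i^2+r_i'^2)\lesssim1$.

\textbf{Step 1}: compactness. Let $\hat f_n$ be the map of Subsection \ref{cells}. For $w\in\C$, let $\ell'(\rho)$ be the sum of $r_i'$ over the cells of $P_n$ which meet the circle $|z-w|=\rho$. Every component of the intersection of this circle with $|P_n|$ has $\hat f_n$-image of diameter $\lesssim\ell'(\rho)$. Fix a small $\sigma>0$. For large $n$, the Cauchy-Schwarz inequality and disjointness give
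$$\int_\sigma^{\sqrt\sigma}\ell'(\rho)\frac{d\rho}\rho\lesssim\sum_{\sigma/2\le|z_i-w|\le2\sqrt\sigma}\frac{r_ir_i'}{|z_i-w|}\lesssim\sqrt{\log(1/\sigma)}.$$
So $\ell'(\rho)\lesssim(\log(1/\sigma))^{-1/2}$ for some $\rho\in(\sigma,\sqrt\sigma)$.

By Rad\'o's theorem \cite[Theorem 2.11]{Po}, both sequences of carriers have parametrizations by the closed disk which converge uniformly to homeomorphisms. Hence, uniformly in $n$, close points of a carrier are joined by a small arc in it, and a small crosscut or Jordan curve cuts off a small piece.

It follows that any two sufficiently close points of $|P_n|$ lie in a small piece cut off by a circle or a circular crosscut with small image. The complementary piece contains two marked vertices, so its image is not small. Therefore the small piece has small image. This gives equicontinuity as $n\to\infty$. In particular, the mesh of $P_n'$ tends to zero, and $f_n-\hat f_n\to0$. The same argument now applies to the inverse maps.

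Thus every subsequence of $f_n$ has a further subsequence which converges uniformly to a homeomorphism $f:\overline\Omega\to\overline{\Omega'}$ respecting the marked points. It remains to prove that $f$ is holomorphic in $\Omega$.

\textbf{Step 2}: the energy is locally bounded. Let $A\subset\Omega$ be compact. Choose $\chi\in C_c^\infty(\Omega)$ which is a positive constant near $A$ and satisfies the hypotheses of Proposition \ref{cacc} with $\varepsilon=1$. Sum over the faces, and use \eqref{flat} and Lemma \ref{sumB}. This gives $\sum_{T\cap A\ne\emptyset}e^{\delta u_T}\E_T\lesssim1$. Exchanging the two packings and using $f(A)$ gives the same bound with $e^{-\delta u_T}$. Therefore
\begin{equation}\label{energy}
\sum_{T\cap A\ne\emptyset}\E_T\lesssim1\qquad\text{for every compact }A\subset\Omega.
\end{equation}

\textbf{Step 3}: integrals around faces. Let $z_{ij}$ be the point where the edge $ij$ leaves $D_i$. Define $\tilde f_n$ on the edges by $z_i\mapsto z_i'$, $z_{ij}\mapsto z_{ij}'$ and linear interpolation. Then $\tilde f_n\to f$ uniformly. We claim that
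\begin{equation}\label{morera}
\sum_{T\subset A}\Big|\oint_{\partial T}\tilde f_n\,dz\Big|\longrightarrow0.
\end{equation}
As a chain, $\partial T$ is the sum of the boundaries of the three triangles $z_iz_{ij}z_{ik}$ and of the closed hexagon $z_{12}z_{21}z_{23}z_{32}z_{31}z_{13}$. Extend $\tilde f_n$ linearly to the three new sides.

The integral around the triangle at $i$ has modulus $r_ir_i'|\sin(a_i/2)|$. For every vertex of $T$,
$$|a_i|\lesssim\kappa_i|a|+Y\sqrt{\kappa_i}\,d+\E_T.$$
Indeed, this is Lemma \ref{var}(b) for the largest disk, and $\kappa_i\gtrsim1$ for the other two. Put $E_i=\sum_{T\ni i}\E_T$, which is bounded by \eqref{energy}. Lemma \ref{count}, H\"older's inequality and \eqref{Y} give
$$\sum_{T\ni i}\kappa_i|a|\lesssim E_i^{1/3},\qquad \sum_{T\ni i}Y\kappa_i\lesssim1+E_i^{1/3}.$$
By the Cauchy-Schwarz inequality, $\sum_{T\ni i}|a_i|\lesssim E_i^{1/3}$. So the triangles contribute to \eqref{morera} at most a constant times
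$$\sum_{z_i\in A}r_ir_i'E_i^{1/3}\le\Big(\sum_i(r_ir_i')^{3/2}\Big)^{2/3}\Big(\sum_{z_i\in A}E_i\Big)^{1/3}\longrightarrow0.$$

The sides of the hexagon have lengths
$$\frac{2(I_k-1)}{m_k+\kappa_i+\kappa_j}\,r_T\qquad\text{and}\qquad\frac{2\sin(\theta_i/2)}{\kappa_i}\,r_T,$$
and their relative directions are continuous functions of $\theta$. So, after division by $r_T$, the hexagon depends continuously on the shape in $\Sh$, up to a rigid motion. The integral around it vanishes if $p_T=p_T'$. Hence its modulus is at most $r_Tr_T'\,\omega(|p_T-p_T'|)$, where $\omega$ is a fixed bounded increasing function with $\omega(0+)=0$.

Fix $\eta$ and $K$. By Lemma \ref{count}, the faces with $|p_T-p_T'|\le\eta$ contribute $\lesssim\omega(\eta)$. A vertex has at most three obtuse angles. So, by Lemma \ref{deep} and the Cauchy-Schwarz inequality, the faces with an obtuse angle at a $K$-deep vertex contribute $\lesssim K^{-1/2}$. By Lemma \ref{pin} and \eqref{energy}, applied to a neighborhood of $A$, the number of remaining faces in $A$ is bounded as $n\to\infty$. So their contribution tends to zero. Letting $\eta\to0$ and $K\to\infty$ proves \eqref{morera}.

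\textbf{Step 4}: Morera's theorem. Let $A=\overline{B(w,\rho_0)}\subset\Omega$. Let $\ell_n(\rho)$ be the sum of $r_i$ over the cells meeting the circle $|z-w|=\rho$. Then $\int\ell_n\,d\rho\lesssim\sum r_i^2\lesssim1$. By Fatou's lemma, for almost every $\rho<\rho_0$ there is a subsequence along which $\ell_n(\rho)$ is bounded.

The cells met successively by this circle determine a closed edge path, which stays within $o(1)$ of the circle and winds once around $w$. It contains a simple cycle $\Gamma_n$ surrounding $w$, of length $\lesssim\ell_n(\rho)$. Orient $\Gamma_n$ positively. By \eqref{morera}, $\oint_{\Gamma_n}\tilde f_n\,dz\to0$, and so $\oint_{\Gamma_n}f\,dz\to0$.

On the other hand, $\oint_{\Gamma_n}\psi\,dz\to\oint_{|z-w|=\rho}\psi\,dz$ for smooth $\psi$, by Green's formula. As the lengths are bounded, the same holds for continuous $\psi$. So the integral of $f$ vanishes on almost every circle about $w$ in $A$, and by continuity on all of them. Since $A$ was arbitrary, $f$ is holomorphic. \qed

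\section{The rigidity of infinite packings}\label{sec5}

\begin{proof}[Proof of Theorem \ref{rigid}]
Constants may depend on $P$ and $P'$. Put $h(z)=\log(1+|z|)$, $h_i=h(z_i)$ and $b_i=r_i/(1+|z_i|)$, and similarly for $P'$. By the growth condition, $h$ has bounded oscillation on each face, and $b_i\lesssim1$. Moreover, the oscillation of $h$ is $\lesssim b_i$ on the cell of $i$ and $\lesssim b_i+b_j$ on the edge $ij$. By disjointness,
\begin{equation}\label{annulus}
\sum_{\sigma\le h_i\le\sigma+N}b_i^2\lesssim N\qquad(N\ge1).
\end{equation}

\textbf{Claim}: there is $N$ such that, for every large $\sigma$, either $h_i\le\sigma$ implies $h_i'\le\sigma+N$ for all $i$, or $h_i'\le\sigma$ implies $h_i\le\sigma+N$ for all $i$.

Suppose that both implications fail. Then each of the connected sets $\hat f(\{h\le\sigma\})$ and $\hat f(\{h\ge\sigma+N\})$ meets every circle $\{h=\tau\}$ with $\sigma<\tau<\sigma+N$. The cells of $P'$ meeting such a circle span a connected subgraph. This subgraph contains a vertex with $h_i\le\sigma+C$ and a vertex with $h_i\ge\sigma+N-C$. So the sum of $b_i$ over its vertices with $\sigma\le h_i\le\sigma+N$ is $\gtrsim N-C$. Integrate over $\tau$, and apply the Cauchy-Schwarz inequality and \eqref{annulus} for both packings. This gives $N(N-C)\lesssim N$, which is false for large $N$. The claim follows.

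After exchanging $P$ and $P'$ if necessary, we obtain $R_k\to\infty$ and a constant $M$ with the following property. Every face of $P$ meeting $\{|z|\le2R_k\}$ has its three disks inside $B(0,MR_k)$ in both packings.

Fix a face $T_0$. Passing to a subsequence, assume that $T_0\subset B(0,R_1)$ and that no face meets two of the annuli $\{R_k\le|z|\le2R_k\}$. Let $\chi_0:\C\to[0,1]$ be smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put
$$\chi(z)=\frac1n\sum_{k=1}^n\chi_0(z/R_k).$$
On a face meeting none of the annuli, $\chi$ is constant, and Proposition \ref{cacc} holds with no error term. For the faces meeting the $k$-th annulus, we apply it after scaling both packings by $(MR_k)^{-1}$. The scaling does not change $u$, $a$ or $\E$, and we may take $\varepsilon=C/n$. By Lemma \ref{sumB} and disjointness, the errors of these faces add up to $O(n^{-3/2})$. Now \eqref{flat} gives
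$$e^{\delta u_{T_0}}\E_{T_0}\lesssim n\cdot n^{-3/2}.$$
Letting $n\to\infty$, we get $\E_{T_0}=0$. So corresponding faces have the same angles and the same ratios of radii, and the packings differ by a similarity.
\end{proof}

\section{The threshold for overlapping disks}\label{sec6}

\subsection{Proof of Theorem \ref{sharp}(a)}
Suppose that an interior disk $D_i$ has a much smaller neighbor. By Lemma \ref{shape}(d), the next neighbor has a radius comparable to that of the first. As the degree is bounded, all neighbors are much smaller than $D_i$, and the angles at $i$ cannot add up to $2\pi$. This is the ring lemma of \cite{CLX}. It shows that $\kappa_i,\kappa_i'\gtrsim1$ on faces with interior vertices. On such faces,
$$B_T\lesssim\operatorname{Area}(T)+\operatorname{Area}(T')+r_T^3+r_T'^3.$$
Let $f$ be the limiting homeomorphism. Step 2 of Section \ref{sec4} again gives \eqref{energy}.

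Let $e=ij$ be an edge. The line of $e$ meets $D_i$ and $D_j$ in two disjoint intervals, whose cross-ratio is determined by $I_{ij}$. So there is a M\"obius map $M_e$ which sends their four endpoints, in order, to the corresponding points of $P_n'$. It has no pole on $e$. Put
$$J_T=\sum_{e\subset\partial T}\int_eM_e\,dz.$$
Up to a factor of modulus one, $J_T/(r_Tr_T')$ is a smooth function $J(p_T,p_T')$ of the two shapes, including at $y=0$ and $y'=0$. It vanishes when the shapes agree.

It also vanishes when both shapes lie on the same degenerate arc, say $\theta_2=\pi$. Indeed, $M_{13}$ sends $D_2$ to a disk which is centered on the line between $D_1'$ and $D_3'$ and has the prescribed inversive distances from them. By Lemma \ref{shape}(c), this disk is $D_2'$. So the three maps $M_e$ agree, and their integrals cancel.

Near this arc, use the coordinates $y$ and $\sigma=\kappa_1/(\kappa_1+\kappa_3)$. The two vanishing properties give $|J|\lesssim|y-y'|+y|\sigma-\sigma'|$. By \eqref{angle}, $|y-y'|\lesssim|a|+Yd$. Hence
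$$|J|\lesssim|a|+Yd\lesssim\E_T^{1/3}$$
when $Y$ is small. When $Y\gtrsim1$, the same bound follows from $|J|\lesssim|p_T-p_T'|$. By H\"older's inequality and \eqref{energy}, for compact $A\subset\Omega$,
$$\sum_{T\subset A}|J_T|\lesssim\Big(\sum_i(r_i^3+r_i'^3)\Big)^{2/3}\longrightarrow0.$$

Let $\psi\in C_c^\infty(\Omega)$, and let $\psi_T$ be its value at a vertex of $T$. The integral $\int_e(M_e-f_n)\,dz$ is $O(r_Tr_T')$, and it occurs with opposite signs in the two faces at $e$. Also $\int_T|df_n\wedge dz|\lesssim r_Tr_T'$. Therefore
$$\int\psi\,df_n\wedge dz=\sum_T\psi_TJ_T+O\Big(\sum_Tr_T^2r_T'\Big)\longrightarrow0.$$
So $\bar\partial f=0$ in the sense of distributions, and $f$ is conformal. \qed

\subsection{Proof of Theorem \ref{sharp}(b) and (c)}\label{examples}
We put a spiral packing, as in \cite{BDS}, on a flattened lattice of the kind used by Babu\v ska-Aziz \cite{BA} for finite elements. Let $\varepsilon=1/n$, $\vartheta=\varepsilon^2/4$ and $0<\beta\le\varepsilon/8$. With $h,r>0$ to be determined, put
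$$z_{k,j}=\varepsilon\big(k+\tfrac j2\big)+\ii jh,\qquad z'_{k,j}=\exp\Big(\varepsilon\big(k+\tfrac j2\big)+\ii j\vartheta\Big)$$
for integers $k,j$ with $0\le j\le1/h$ and $0\le k+j/2\le n$. The disks of $P_n$ have radius $r$, and those of $P_n'$ have radius $\beta|z'_{k,j}|$. A face consists of two consecutive vertices of one row and the vertex between them in an adjacent row. The rows lie on parallel lines in $P_n$ and on rays from $0$ in $P_n'$. So all faces are non-degenerate and have the same orientation in both packings, and the degrees are at most $6$.

An edge of length $l$ in $P_n$ has $I+1=l^2/(2r^2)$. If the logarithms of the endpoints of an edge of $P_n'$ differ by $\xi+\ii\zeta$, then
$$I+1=(\cosh\xi-1)(\beta^{-2}-1)+(1-\cos\zeta)\beta^{-2}.$$
There are two types of edges, with $(|\xi|,|\zeta|)=(\varepsilon,0)$ and $(\varepsilon/2,\vartheta)$. So the packings are conformally equivalent if
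$$\frac{\varepsilon^2}{2r^2}=(\cosh\varepsilon-1)(\beta^{-2}-1),\qquad
\frac{h^2}{\varepsilon^2}=\frac{1-\cos\vartheta}{(1-\beta^2)(\cosh\varepsilon-1)}-\frac14\tanh^2\frac\varepsilon4.$$
The last right-hand side is asymptotic to $\varepsilon^2/16-\varepsilon^2/64$. For large $n$, these equations therefore define $r\sim\beta$ and $h\sim\sqrt3\,\varepsilon^2/8$. Thus $\vartheta/h\to2/\sqrt3$. In particular, the rays of $P_n'$ span an angle less than $\pi$, and $P_n'$ is embedded.

The packings $P_n$ approximate the unit square, and $f_n$ converges uniformly to
$$x_1+\ii x_2\longmapsto\exp\Big(x_1+\frac{2\ii}{\sqrt3}\,x_2\Big).$$
This is a nowhere conformal diffeomorphism onto an annular sector. We mark three corners.

For $\beta=\varepsilon/8$, the two inversive distances tend to $31$ and $7$. There are $O(\varepsilon^{-3})$ vertices, so $\sum(r_i^3+r_i'^3)$ is bounded. This proves (b).

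For $\beta=\varepsilon^3$, the radii are $O(\varepsilon^3)$, while distinct centers are at distance $\gtrsim\varepsilon^2$. So both packings are disjoint, and both inversive distances tend to $+\infty$. This proves (c). \qed

\end{document}
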